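\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact interchain splitting in coupled chains with strong spin-charge
separation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two spin-1/2 Luttinger liquids coupled by a hopping $t_\perp$ are solved for
any value of the exponent $\alpha$ in the limit where the ratio $v_s/v_c$ of
the spin and charge velocities vanishes at fixed $t_\perp^2/v_sv_c$. The
splitting of the Fermi momenta is non-zero for all $t_\perp$ if $\alpha\le1$,
and sets in at a finite threshold if $\alpha>1$. For $\alpha<1$ and weak
hopping it is given in closed form. It depends strongly on $v_s/v_c$, and the
random phase approximation underestimates it by a diverging factor. The
electron Green function is expressed as a Fredholm determinant. We show that
the split peaks of the spectral function diverge only for $\alpha\le1/2$. At
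intermediate $\alpha$, split Fermi momenta therefore coexist with a spectrum
that has no split singular peaks.
\end{abstract}

\maketitle

Whether an electron can move coherently from one Luttinger liquid (LL)
\cite{haldane} to another is a long-standing question, raised by the anomalous
transverse transport of cuprates and organic conductors. Its simplest version
concerns two chains. For free electrons a hopping $t_\perp$ splits the Fermi
point into a bonding and an antibonding one, and one would like to know what
remains of this splitting at strong repulsion.

Scaling arguments and the random phase approximation (RPA) in $t_\perp$
\cite{rpa} give a crossover scale $t_\perp^{1/(1-\alpha)}$, where $\alpha$ is
the exponent of the density of states of one chain. Clarke, Strong and Anderson
\cite{clarke} argued that coherence can be lost even when $t_\perp$ is
relevant. Poilblanc {\it et al.} \cite{poilblanc} studied $2\times6$ to
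$2\times24$ Hubbard ladders numerically. They found a reduced but non-zero
splitting, apparently governed by $\alpha$ alone, and suggested that hopping
may nevertheless be incoherent at intermediate $\alpha$. They left open whether
the slow oscillations of the survival probability $P(\tau)$ of an added hole
persist in long chains.

Later work fixed the exponents by power counting to all orders and by
finite-size scaling \cite{arrigoni}. However, all orders in $t_\perp$ are
comparable at the crossover scale, so power counting gives neither the value of
the splitting nor its existence. Truncated renormalization group equations have
been applied to spinless chains \cite{ledowski}. Exact solutions are known for
$\alpha=0$ \cite{fabrizio}, and for models with equal intrachain and interchain
interactions \cite{shannon}. The closest work to ours is that of Tsvelik
\cite{tsvelik}, who wrote the general ladder in terms of Majorana fermions and
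used a large velocity ratio to discuss its gaps adiabatically. There the
quadratic part is diagonalized first, so that the splitting carries no
anomalous exponent.

Here we proceed in the opposite order: the interacting charge modes are solved
first and then eliminated. This is exact for $v_s/v_c\to0$ and leaves a free
problem for {\it any} $\alpha$. It yields the splitting, the spectral function
and $P(\tau)$ at the crossover scale itself. The limit $v_s/v_c\to0$ is taken
before the length $L$ is sent to infinity. We return to this order of limits at
the end.

Let us consider two rings $\lambda=1,2$ with closed-shell filling, each
described by the spin-isotropic Luttinger model (without backscattering or
umklapp terms),
\begin{equation}
H=H_c+H_s-t_\perp\sum_{r=R,L}\sum_\sigma\int dx\,
(\psi^\dagger_{r1\sigma}\psi_{r2\sigma}+{\rm h.c.}).
\label{hami}
\end{equation}
$H_s$ describes free spin bosons of velocity $v_s$. Apart from the usual zero
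modes, $H_c=v_c\sum_{\lambda,q}|q|\,\tilde b^\dagger_{\lambda q}
\tilde b_{\lambda q}$, where
$\tilde b_{\lambda q}=\cosh\gamma_q\,b_{\lambda q}
+\sinh\gamma_q\,b^\dagger_{\lambda,-q}$ and the $b$'s are the charge bosons of
the free gas. As in Ref.~\cite{luther}, the range $a$ of the interaction enters
through $\sinh^2\gamma_q=\alpha e^{-a|q|}$, with
$\alpha=(K_\rho+K_\rho^{-1}-2)/4$. We define
\begin{equation}
\epsilon=v_s/v_c,\qquad g=t_\perp a/\sqrt{v_cv_s},
\end{equation}
and let $\epsilon\to0$ at fixed $v_c$, $a$, $\alpha$ and $g$. Small $\epsilon$
is the large-$U$ regime of a doped Hubbard chain, where $v_s\propto t^2/U$
while $v_c$ stays finite.

We first recall the Majorana form of the hopping \cite{fabrizio,tsvelik}. Only
right movers are written, the left movers being their mirror image. With
$\psi_{\lambda\sigma}\propto e^{ik_Fx+i\phi_{\lambda\sigma}}$, set
\begin{equation}
\phi_{c\pm}=\tfrac12[\phi_{1\uparrow}+\phi_{1\downarrow}
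\pm(\phi_{2\uparrow}+\phi_{2\downarrow})],\qquad
\phi_{s\pm}=\tfrac12[\phi_{1\uparrow}-\phi_{1\downarrow}
\pm(\phi_{2\uparrow}-\phi_{2\downarrow})].
\end{equation}
Since $\phi_{1\sigma}-\phi_{2\sigma}=\phi_{c-}+\sigma\phi_{s-}$, the canonical
fermions $\Psi\propto e^{i\phi_{c-}}$ and $X\propto e^{i\phi_{s-}}$ satisfy
$\sum_\sigma\psi^\dagger_{2\sigma}\psi_{1\sigma}=\Psi(X+X^\dagger)$. Introduce
\[
\eta=\frac{\Psi-\Psi^\dagger}{i\sqrt2}
=\frac1{\sqrt L}\sum_k\eta_ke^{ikx},\qquad
\xi=\frac{X+X^\dagger}{\sqrt2}
=\frac1{\sqrt L}\sum_{k>0}(d_ke^{ikx}+{\rm h.c.}).
\]
The hopping term then reads
\begin{equation}
H_\perp=-2it_\perp\int dx\,\eta\,\xi
=-2it_\perp\sum_{k>0}(\eta_k^\dagger d_k+\eta_kd_k^\dagger).
\label{hperp}
\end{equation}
When the number of right movers is that of the closed shell, the particle
numbers of the $c-$, $s+$ and $s-$ sectors are integers with an even sum. The
new fermions are therefore antiperiodic, $k=2\pi(j+\frac12)/L$, and their total
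parity is even.

$H_s$ equals $v_s\sum_{k>0}k\,d_k^\dagger d_k$ plus three Majorana fermions
that do not enter (\ref{hperp}). The $c+$ mode also decouples. The $c-$ part of
$H_c$ is a spinless Luttinger model for $\Psi$, with the same $\gamma_q$. For
$L=\infty$ and imaginary time $y/v_c>0$, it gives \cite{luther}
\begin{equation}
\langle\eta(x,y)\,\eta(0,0)\rangle=\frac1{2\pi}\,\frac1{y-ix}
\left[\frac{a^2}{(a+y)^2+x^2}\right]^\alpha .
\label{eta}
\end{equation}

At fixed $L$, $H_c$ has a unique vacuum and a gap of order $v_c/L$, whereas
$H_\perp=O(\sqrt\epsilon)$ and $H_s=O(\epsilon)$. We can thus use degenerate
perturbation theory in the space of all spin states built on the charge vacuum.
Each factor $H_\perp$ changes the number of $\Psi_R$ or of $\Psi_L$ fermions by
one, and $H_c$ conserves both numbers. Hence odd orders vanish, and so do
second-order terms mixing $R$ and $L$. Momentum conservation in the charge
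sector leaves
\[
-H_\perp H_c^{-1}H_\perp\;\to\;-4t_\perp^2\sum_{k>0}
[S(k)\,d_k^\dagger d_k+S(-k)\,d_kd_k^\dagger],\qquad
S(k)=\langle\eta_kH_c^{-1}\eta_k^\dagger\rangle ,
\]
where $H_c$ is measured from its vacuum. This term is of the same order as
$H_s$. Up to a constant and to corrections $O(\epsilon^2)$, the $d_k$ are
therefore free fermions with dispersion
\begin{equation}
E(k)=v_sk-4t_\perp^2\chi(k),\qquad \chi(k)=S(k)-S(-k).
\label{disp}
\end{equation}
The ground state tends to the charge vacuum times the spin state $|F\rangle$ in
which the modes with $E(k)<0$ are filled. We take $L$ such that their number is
even. (Otherwise the parity constraint adds or removes one fermion, which has
no effect as $L\to\infty$.)

Writing $H_c^{-1}$ as an integral over imaginary time and using (\ref{eta}),
one finds for $L\to\infty$
\begin{equation}
\chi(k)=\frac1{\pi v_c}\int_0^\infty dy\int_{-\infty}^\infty dx\,
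\frac{x\sin kx}{x^2+y^2}\left[\frac{a^2}{(a+y)^2+x^2}\right]^\alpha .
\label{chi}
\end{equation}
As functions of $x^2$, both $(x^2+y^2)^{-1}$ and the last factor are Laplace
transforms of positive measures, and so is their product. Moreover
$\int dx\,x\sin kx\,e^{-ux^2}=\frac12\sqrt\pi\,k\,u^{-3/2}e^{-k^2/4u}$.
It follows that $\chi(k)/k$ is a positive superposition of Gaussians in $k$.
It decreases strictly to zero from its value $a^2I_\alpha/v_c$ at $k=0$, where
\begin{equation}
I_\alpha=\frac1\pi\int_0^\infty dy\int_{-\infty}^\infty dx\,
\frac{x^2}{(x^2+y^2)\,[(1+y)^2+x^2]^\alpha}
\end{equation}
is finite if and only if $\alpha>1$. Thus $E(k)$ has at most one positive zero
$k_0$, and the filled modes are $0<k<k_0$. Two cases occur: (i) for
$\alpha\le1$ the zero exists for every $g>0$; (ii) for $\alpha>1$ it exists if
and only if $g>g_c=(4I_\alpha)^{-1/2}$, with $g_c^2\simeq\alpha-1$ near
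$\alpha=1$.

We show below that $k_0$ is the splitting $\Delta k_F$ of the electron Fermi
momenta. For $\alpha<1$ and $ka\ll1$, $a$ can be dropped in the denominator of
(\ref{chi}). In polar coordinates,
\begin{equation}
\chi(k)=\frac1{v_c}\int_0^\infty d\varrho\,J_1(k\varrho)
\Big(\frac a\varrho\Big)^{2\alpha}
=\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,\frac{(ka/2)^{2\alpha}}{v_ck}.
\label{chi2}
\end{equation}
For $g\to0$ the condition $E(k_0)=0$ then gives our central result,
\begin{equation}
\Delta k_F=\frac2a\left[\frac{\Gamma(1-\alpha)}{\Gamma(1+\alpha)}\,
\frac{t_\perp^2a^2}{v_cv_s}\right]^{\frac1{2(1-\alpha)}}.
\label{split}
\end{equation}
For $1<\alpha<2$ the last expression in (\ref{chi2}) is negative and is the
leading correction to the linear term of $\chi$. The splitting then opens
continuously, as $(g-g_c)^{1/(2\alpha-2)}$.

At $\alpha=0$, Eq.~(\ref{split}) reduces to $2t_\perp/\sqrt{v_cv_s}$. This is
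the Majorana Fermi point of the exact solution \cite{fabrizio,note}, and for
$v_s=v_c$ it is the bonding-antibonding splitting of free electrons. For the
large-$U$ Hubbard value $\alpha=1/8$ \cite{schulz} one gets
$\Delta k_F\propto(t_\perp^2U)^{4/7}$, which {\it grows} with $U$. Hence
$\alpha$ sets the exponent of the splitting but does not by itself control its
size. Note that the ratio studied in Ref.~\cite{poilblanc} is taken for
$t_\perp\to0$ at fixed $L$, so that it probes the opposite regime
$L\Delta k_F\ll1$.

We now turn to the Green function
${\cal G}(x,\tau)=\langle\psi^\dagger_{1\uparrow}(x,\tau)
\psi_{1\uparrow}(0,0)\rangle$. For $\epsilon\to0$ at fixed real time $\tau$,
the evolution is generated by $H_c$ alone. The electron field is proportional
to $\exp[\frac i2(\phi_{c+}+\phi_{c-}+\phi_{s+}+\phi_{s-})]$, and only the
$s-$ sector is not in its vacuum. Therefore ${\cal G}$ is the Green function of
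a single chain with $v_s=0$, multiplied by
\begin{equation}
R=\langle F|W|F\rangle,\qquad
W=\;:\!e^{\frac i2[\phi_{s-}(0)-\phi_{s-}(x)]}\!:\;.
\end{equation}

To compute $R$, map the ring on the unit circle, with the two points at
$z_{1,2}=e^{\pm i\theta}$ and $\theta=\pi x/L$. Label the modes by $j\ge0$ and
write $\xi(z)=\sum_j(d_j^\dagger z^j+d_jz^{-j-1})$. Radially ordered vacuum
correlators containing one factor $W$ obey Wick's theorem, with
\[
\langle X(z)X^\dagger(w)W\rangle=\frac{u(z)}{(z-w)\,u(w)},\qquad
u(z)=\Big(\frac{z-z_2}{z-z_1}\Big)^{1/2},
\]
the cut running along the arc through $z=1$. Symmetrizing in $X$ and
$X^\dagger$, with $c=\cos\theta$ and $D(z)^2=1-2cz+z^2$, we obtain
\begin{equation}
f(z,w)\equiv\langle\xi(z)\xi(w)W\rangle
=\frac{1+zw-c(z+w)}{(z-w)D(z)D(w)}.
\end{equation}
In terms of Legendre polynomials, $1/D=\sum_jP_j(c)z^{-j-1}$ for $|z|>1$ and
$1/D=-\sum_jP_j(c)z^j$ for $|z|<1$. The numerator of $f$ equals
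$D(z)^2+(w-z)(z-c)$ and is symmetric in $z$ and $w$. Using this, one finds
\begin{equation}
\partial_cf=(z\partial_z-w\partial_w)\,\frac1{D(z)D(w)}.
\end{equation}
We expand this identity with each variable inside or outside the circle, and
integrate from $c=1$, where $W=1$. With $Q_{jl}=\int_c^1P_jP_l\,dy$, the
contractions are
\begin{align}
{\sf A}_{jl}&=\langle d_jWd_l^\dagger\rangle=\delta_{jl}-(j+l+1)Q_{jl},
\nonumber\\
{\sf B}_{jl}&=\langle Wd_j^\dagger d_l^\dagger\rangle
=-\langle d_jd_lW\rangle=-(j-l)Q_{jl}.
\end{align}
For $n$ filled modes, Wick's theorem gives $R$ as the first expression in
\[
(-1)^{n(n-1)/2}\,{\rm Pf}
\begin{pmatrix}-{\sf B}&{\sf A}\\-{\sf A}&{\sf B}\end{pmatrix}
=(-1)^{n(n-1)/2}\,{\rm Pf}
\begin{pmatrix}0&{\sf A}+{\sf B}\\-({\sf A}+{\sf B})^T&0\end{pmatrix}
=\det({\sf A}+{\sf B}).
\]
The second expression follows from a rotation by $\pi/4$ in the block index.
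Hence
\begin{equation}
R=\det_{j,l\ {\rm filled}}\Big[\delta_{jl}
-(2j+1)\int_{\cos\theta}^1P_j(y)P_l(y)\,dy\Big].
\label{legendre}
\end{equation}
As a check, filling $j=0,1$ creates the stress-tensor state of the Majorana
field. Equation (\ref{legendre}) then gives
$1-2\sin^2\theta+\frac14\sin^4\theta$, as required by the conformal Ward
identity for central charge $1/2$ and weight $1/16$.

For $L\to\infty$ at fixed $x$ one has
$P_j(\cos\vartheta)\to J_0((j+\frac12)\vartheta)$, and (\ref{legendre}) becomes
a Fredholm determinant,
\begin{equation}
R(s)=\det(1-2{\cal K}_s),\qquad
{\cal K}_s(p,p')=\sqrt{pp'}\int_0^1y\,J_0(py)J_0(p'y)\,dy .
\label{fredholm}
\end{equation}
Here ${\cal K}_s$, the Bessel kernel of order zero, acts on $0<p<s$ with
$s=k_0|x|/2$. The complete Green function is
\begin{equation}
{\cal G}(x,\tau)=\frac{e^{-ik_Fx}}{2\pi}\,
\frac{R(k_0|x|/2)}{\sqrt{0^+-ix}}\,
\frac1{\sqrt{0^++i(v_c\tau-x)}}
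\left[\frac{a^2}{[a+i(v_c\tau-x)][a+i(v_c\tau+x)]}\right]^{\alpha/2}.
\label{green}
\end{equation}

Its singularities are fixed by $R$ at large $s$. Let
${\cal E}(\beta)=\det[1-(1-e^{2\pi i\beta}){\cal K}_s]$, so that
$R={\cal E}(\frac12)$. This is the average of $e^{2\pi i\beta N}$, where $N$
counts the points of the Bessel point process in $(0,s)$. Hence ${\cal E}$ is
entire, has period 1, and obeys
$|{\cal E}(\beta)|\le{\cal E}(i\,{\rm Im}\,\beta)$. It is proved in
Ref.~\cite{bothner} that, uniformly on compact parts of the imaginary $\beta$
axis,
\begin{equation}
{\cal E}(\beta)=C(\beta)h(\beta)[1+O(1/s)],\qquad
h(\beta)=(4s)^{-\beta^2}e^{2i\beta s},
\label{bip}
\end{equation}
where $C(\beta)=G(1+\beta)G(1-\beta)$ and $G$ is the Barnes function. At
$\beta=\frac12$ one expects two such terms, as for Toeplitz determinants
\cite{basor}.

To derive this, consider the entire function
\[
\Phi(\beta)=\frac{{\cal E}(\beta)-C(\beta)h(\beta)-C(\beta-1)h(\beta-1)}
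{h(\beta)}
\]
in the rectangle $0\le{\rm Re}\,\beta\le1$, $|{\rm Im}\,\beta|\le T$. Note that
$h(\beta-1)/h(\beta)=(4s)^{2\beta-1}e^{-2is}$ and
$|h(\beta)|=(4s)^{-({\rm Re}\,\beta)^2}h(i\,{\rm Im}\,\beta)$. By (\ref{bip}),
$\Phi=O(1/s)$ on the left side. By periodicity, $\Phi=O(1)$ on the right side.
The bound on $|{\cal E}|$ gives $\Phi=O(s)$ on the horizontal sides. Seen from
$\beta=\frac12$, the harmonic measure of the horizontal sides is arbitrarily
small for large $T$, and the vertical sides share the rest equally. The maximum
principle for $\ln|\Phi|$ thus gives $\Phi(\frac12)=O(s^{-1/2+\delta})$ for any
$\delta>0$, that is,
\begin{equation}
R(s)=2\,G(\tfrac12)G(\tfrac32)\,(4s)^{-1/4}
\big[\cos s+O(s^{-1/2+\delta})\big].
\label{asym}
\end{equation}

At equal times, ${\cal G}$ therefore decays as
$e^{-ik_Fx}|x|^{-5/4-\alpha}\cos(k_0x/2)$. The momentum distribution has its
leading singularities at $k_F\pm k_0/2$, which establishes $\Delta k_F=k_0$.
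Their exponent is $\alpha+\frac14$, instead of $\alpha$ for a single chain.
Since $H_c$ conserves the charge of each chain, the interchain Green function
vanishes as $\epsilon\to0$. The bonding and antibonding spectral functions then
coincide, and each of them displays both Fermi momenta.

Let us examine this spectral function for a hole of momentum $k=k_F-\kappa$ and
binding energy $\omega$. It is defined by
$\int dx\,e^{ikx}{\cal G}=\int_0^\infty d\omega\,A(\kappa,\omega)
e^{-i\omega\tau}$. We write the spin factor of (\ref{green}) as
$(0^+-ix)^{-1/2}R=\int dq\,m(q)e^{iqx}$, where $m\ge0$ because this factor is
an autocorrelation function. The remainder in (\ref{asym}) contributes an
integrable function of $x$. Hence $m(q)$ is continuous except at $q=\pm k_0/2$,
where
\begin{equation}
m(\pm k_0/2+p)\propto|p|^{-1/4}\cos\big(\tfrac\pi4-\tfrac\pi8\,{\rm sgn}\,p\big).
\label{spinon}
\end{equation}
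For $\alpha>0$ the charge factors are Laplace transforms of
$\rho_-(y)=a^{\alpha/2}y^{\alpha/2-1}e^{-ay}/\Gamma(\alpha/2)$ and of its
convolution $\rho_+(y)$ with $(\pi y)^{-1/2}$. The latter is positive and
behaves as $y^{(\alpha-1)/2}$ at small $y$. With $\nu=\omega/v_c$ we obtain a
convolution of charge and spin parts, of the type known for one chain at
$U=\infty$ \cite{penc},
\begin{equation}
A(\kappa,\omega)=\frac1{v_c}\int_0^\nu dy\,
\rho_+(\nu-y)\,\rho_-(y)\,m(\kappa-\nu+2y).
\label{spec}
\end{equation}

Suppose that $k$ is not one of the two Fermi momenta, and set
$\kappa_\pm=\kappa\pm k_0/2$. A singularity (\ref{spinon}) is always integrable
inside the interval in (\ref{spec}), and also at $y=\nu$, where the total
exponent is $\frac\alpha2-\frac34>-1$. When it reaches $y=0$ the total exponent
is $\frac\alpha2-\frac54$, which is integrable only for $\alpha>\frac12$.
Therefore, for $\alpha<\frac12$ and $\kappa_\pm>0$, there are two holon peaks,
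\begin{equation}
A\propto|\omega-v_c\kappa_\pm|^{\frac\alpha2-\frac14},
\label{peaks}
\end{equation}
separated by $\Delta E=v_c\Delta k_F$. They become logarithmic at
$\alpha=\frac12$. The only other possible divergence is the spinon edge at
$\omega\to0$,
\begin{equation}
A\simeq\frac{a^\alpha\,m(\kappa)}{v_c\,\Gamma(\alpha+\frac12)}\,
\nu^{\alpha-\frac12}.
\label{edge}
\end{equation}
For $\alpha>\frac12$ the spectral function is thus {\it finite and continuous
at all frequencies}. In a single chain, by contrast, the holon peak has the
exponent $(\alpha-1)/2$ and diverges up to $\alpha=1$ \cite{meden}. For
$\frac12<\alpha<1$ the hopping splits the Fermi momenta and at the same time
destroys this divergence.

Equation (\ref{edge}) also allows a comparison with the RPA, which places the
Fermi momenta at $t_\perp|G_{1D}(\kappa,\omega=0)|=1$. For $0<\alpha<\frac12$
and small $\epsilon$, the integral $|G_{1D}|\simeq\int d\omega\,A_{1D}/\omega$
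is dominated by the spinon edge of one chain. This edge is given by
(\ref{edge}) with $m=(\pi\kappa)^{-1/2}$ and $\omega$ replaced by
$\omega-v_s\kappa$, so that
\[
|G_{1D}(\kappa,0)|\simeq
\frac{\Gamma(\frac12-\alpha)\,(\epsilon\kappa a)^\alpha}
{\kappa\sqrt{\pi v_cv_s}} .
\]
The RPA splitting is smaller than (\ref{split}) by a factor of order
$\epsilon^{\alpha/(1-\alpha)}$, although it has the correct power of $t_\perp$.
It probes the charge modes at the low energy $v_sk$, whereas the virtual
exchange (\ref{disp}) probes them at $v_ck$.

The survival probability of Ref.~\cite{poilblanc} is
$P(\tau)=|{\cal A}(\tau)|^2$, with
${\cal A}(\tau)=n_k^{-1}\int dx\,e^{ikx}{\cal G}(x,\tau)$ and $n_k$ the
occupation number. Take $\alpha>0$, $\kappa>k_0/2$ and $\tau$ large. Near $x=0$
the charge factor of (\ref{green}) is of order $\tau^{-1/2-\alpha}$, and the
spin factor integrates to $m(\kappa)$. Near $x=v_c\tau$ the spin factor is of
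order $\tau^{-3/4}$, and the charge factor integrates to
$\tau^{-\alpha/2}\rho_+(\kappa_\pm)$. The region near $x=-v_c\tau$ is smaller
than the latter by $\tau^{-1/2}$. Hence
\begin{equation}
{\cal A}(\tau)\simeq c_0\,\tau^{-\frac12-\alpha}
+\tau^{-\frac34-\frac\alpha2}
\big(c_+e^{-iv_c\kappa_+\tau}+c_-e^{-iv_c\kappa_-\tau}\big),
\end{equation}
with $c_0\propto m(\kappa)$ and $|c_\pm|\propto\rho_+(\kappa_\pm)$.

Slow beats at the frequency $\Delta E$ thus survive in $P(\tau)$ for
$L\to\infty$. Their amplitude decays as $\tau^{-3/2-\alpha}$, whereas a rigid
displacement of the single-chain spectrum would give $\tau^{-1-\alpha}$. For
$\alpha<\frac12$ and $c_0\ne0$ they are eventually hidden by the monotonic term
$\tau^{-1-2\alpha}$. For $\alpha>\frac12$ they dominate. In both cases the hole
stays on its own chain in our limit, and the beats reflect the splitting already
present in the ground state. Oscillations of $P(\tau)$ alone are therefore no
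proof of coherent transfer.

Finally, we discuss the order of limits. If $L=\infty$ from the start, the term
of order $t_\perp^{2n}$ in the effective spin Hamiltonian has $2n-1$ charge
energy denominators. It is smaller than (\ref{disp}) by $\epsilon^{n-1}$,
unless an intermediate charge state is soft. For $\alpha<1$ and $K_\rho<1$ this
happens in two main ways: (i) a single Majorana fermion of small momentum $k$
receives a relative correction
$t_\perp^2\chi(k)/v_ck\sim\epsilon(k_0/k)^{2-2\alpha}$; (ii) a right-left pair
of small total momentum $q$ couples to the operator $\Psi_R^\dagger\Psi_L$, of
dimension $K_\rho$, with a relative correction $\epsilon(k_0/q)^{2-2K_\rho}$.
Both corrections are small except in momentum windows that vanish as powers of
$\epsilon$.

At small finite $\epsilon$ we thus expect the singularities found above to be
modified only over a small fraction of $\Delta k_F$. The spin gap of the ladder,
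the distinction between bonding and antibonding spectra, and any coherent
transfer belong to these lower scales, which we have not solved. This argument
is an estimate, not a proof that the two limits commute. It holds at fixed $g$:
if instead $g\to0$ at fixed $\epsilon$, pair hopping dominates for
$\alpha\gtrsim0.62$ \cite{arrigoni}. Likewise, a residual splitting that
vanishes with $\epsilon$ is not excluded below $g_c$. In a lattice model, the
marginal backscattering omitted from (\ref{hami}) should add logarithmic
corrections.

In summary, for slow spinons the two-chain problem can be solved at any
interaction exponent. The splitting seen numerically in Ref.~\cite{poilblanc}
has a counterpart in infinite chains, given by (\ref{split}), which depends on
$v_s/v_c$ as well as on $\alpha$. It exists for arbitrarily weak hopping up to
$\alpha=1$, but the split peaks cease to diverge beyond $\alpha=\frac12$. This
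gives a precise form to the intermediate regime suggested in
Refs.~\cite{clarke,poilblanc}. The case of comparable velocities remains open.

\begin{thebibliography}{99}
\bibitem{note} Fabrizio and Parola quote a different, logarithmic shift for the
electron Fermi momenta, equal to the one deduced from the bonding and
antibonding occupations. These occupations are not separately conserved.
Equation (\ref{asym}) shows that the oscillations of the Green function are set
by the Majorana Fermi point, as in Ref.~\cite{tsvelik}.
\end{thebibliography}

\end{document}
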